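\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\I}{{\rm I}}
\newcommand{\II}{{\rm II}}
\newcommand{\III}{{\rm III}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[The Sturm Hamiltonian of eventually constant type]
{A short proof of the spectral properties of the strongly coupled Sturm Hamiltonian of eventually constant type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qu's theorem on the Sturm Hamiltonian whose frequency has eventually constant partial quotients. The theorem describes the Hausdorff measure on the spectrum and the density of states measure, and compares three spectral characteristics at large coupling. Our proof works for $V>8$, where the original one requires $V>20$.

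We start from the classical description of the spectrum by traces. The covering of the spectrum, the size of its gaps and all distortion bounds are then derived from two derivative estimates for one explicit family of functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha>0$ be irrational, $V>0$ and $\phi\in[0,1)$. The Sturm Hamiltonian with \emph{frequency} $\alpha$, \emph{coupling} $V$ and \emph{phase} $\phi$ acts on $\ell^2(\Z)$ by
$$
(H_{\alpha,V,\phi}\psi)_n=\psi_{n-1}+\psi_{n+1}+v_n\psi_n,\qquad
v_n=V\chi_{[1-\{\alpha\},1)}(n\alpha+\phi \bmod 1).
$$
All phases give the same spectrum $\Sigma_{\alpha,V}$, a Cantor set of zero length \cite{BIST}. It carries the \emph{density of states measure} $\NN_{\alpha,V}$, defined by
$$
\int g\,d\NN_{\alpha,V}=\int_0^1\langle\delta_0,g(H_{\alpha,V,\phi})\delta_0\rangle\,d\phi .
$$

The lower and upper \emph{local dimensions} $\underline d_\nu(x)$, $\overline d_\nu(x)$ of a finite measure $\nu$ are the lower and upper limits of $\ln\nu(B(x,r))/\ln r$ as $r\to0$. If both equal the same constant almost everywhere, then $\nu$ is \emph{exact dimensional}, and the constant is its Hausdorff dimension $\dim_H\nu$. The \emph{optimal H\"older exponent} of $\nu$ is the infimum of $\underline d_\nu$ over the support. We consider three numbers: the optimal H\"older exponent $\gamma_V(\alpha)$ of $\NN_{\alpha,V}$, and
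$$
d_V(\alpha)=\dim_H\NN_{\alpha,V},\qquad s_V(\alpha)=\dim_H\Sigma_{\alpha,V}.
$$

These numbers are best understood for the Fibonacci Hamiltonian, where $\alpha$ is the golden number. The large coupling behavior of $s_V$ was found in \cite{DEGT} and that of $\gamma_V$ in \cite{DG}. Damanik, Gorodetski and Yessen \cite{DGY} treated all three numbers for every $V>0$ through the hyperbolicity of the trace map.

For other frequencies, the large coupling theory begins with Raymond's covering of the spectrum by bands of three types \cite{R}; see \cite{BBBRT} for a recent account. Liu and Wen \cite{LW} estimated the lengths of the bands. Fan, Liu and Wen \cite{FLW} and Liu, Qu and Wen \cite{LQW} proved the distortion estimates known as bounded variation and bounded covariation. The asymptotics of $s_V$ were obtained in \cite{LPW,FLW,LQW}, and those of $\gamma_V$, for constant partial quotients, in \cite{Mu}.

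For $\kappa\in\N$, let $\F_\kappa$ be the set of frequencies $\alpha=[a_0;a_1,a_2,\dots]$ with $a_n=\kappa$ for all large $n$. Qu \cite{Q} proved the theorem below for $V>20$. Cao and Yu \cite{CY} later carried the method over to eventually periodic frequencies, and obtained the inequalities in (v) for all $V\ge240$, including the case $\kappa=2$. Our aim is a simpler proof of Qu's theorem; we do not treat these extensions.

\begin{thm}\label{main}
Let $V>8$ and $\kappa\in\N$.

{\rm(i)} The functions $\gamma_V$, $d_V$ and $s_V$ are constant and positive on $\F_\kappa$. We denote their values by $\gamma_V(\kappa)$, $d_V(\kappa)$ and $s_V(\kappa)$.

{\rm(ii)} For $\alpha\in\F_\kappa$, the measure $\HH^{s_V(\kappa)}|_{\Sigma_{\alpha,V}}$ is of Gibbs type and exact dimensional, and $0<\HH^{s_V(\kappa)}(\Sigma_{\alpha,V})<\infty$.

{\rm(iii)} For $\alpha\in\F_\kappa$, the measure $\NN_{\alpha,V}$ is Markov, of Gibbs type and exact dimensional.

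{\rm(iv)} The limits
$$
\hat\varrho_\kappa=\lim_{V\to\infty}\gamma_V(\kappa)\ln V,\quad
\varrho_\kappa=\lim_{V\to\infty}d_V(\kappa)\ln V,\quad
\rho_\kappa=\lim_{V\to\infty}s_V(\kappa)\ln V
$$
exist in $(0,\infty)$. For $\kappa=2$ all three equal $\ln(1+\sqrt2)$. For $\kappa\ne2$ they satisfy $\hat\varrho_\kappa<\varrho_\kappa<\rho_\kappa$.

{\rm(v)} For $\kappa\ne2$ there is $V_0(\kappa)>20$ such that $\gamma_V(\kappa)<d_V(\kappa)<s_V(\kappa)$ whenever $V\ge V_0(\kappa)$.
\end{thm}

\begin{rem}
(1) ``Gibbs type'' and ``Markov'' have the same meaning as in \cite{Q}; see Definition \ref{gibbs-type} and Proposition \ref{dos}. The constants in (iv) are given in Section \ref{asym}, together with two-sided bounds valid for every $V>8$.

(2) The proof in \cite{Q} takes from the papers above Raymond's covering, the position and length estimates for bands, bounded variation, bounded covariation (in a strengthened form with two frequencies) and the asymptotics of $s_V$. It then uses the thermodynamical and multifractal formalisms for almost additive potentials, and a separate computation for $\kappa<8$. We quote none of these results. Besides Theorem \ref{bist}, on which the earlier proofs also rest, we use only textbook facts.

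(3) The proof is shorter for three reasons. First, one refinement step, valid for an abstract triple of polynomials, produces the covering, the gaps and the expansion together (Lemma \ref{move}). Second, summing two inequalities shows that the expansion along a sequence of steps depends, up to a bounded factor, neither on the energy nor on the initial triple (Lemma \ref{dist}). This replaces both distortion theorems and gives one model space for all of $\F_\kappa$. Third, each step expands by about $V$. Hence all three limits come from counting steps, and they can be compared without evaluating $\rho_\kappa$.

(4) Several ideas are borrowed. The three types are Raymond's, and the coding by edges is from \cite{LQW}. Our steps correspond to the rungs of the modified ladders of \cite{FLW}, where a single Chebyshev recursion already governs all rungs. The estimates of Section \ref{geo} have ancestors in \cite{LW}, \cite{FLW} and \cite[Section 8]{LQW}. The bi-Lipschitz model, the link between $\NN_{\alpha,V}$ and the Parry measure, and the two cycles that single out $\kappa=2$ come from \cite{Q}. Proposition \ref{gibbs} uses Bowen's construction \cite{Bo}; see \cite{B,M} for general almost additive potentials.
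\end{rem}

Section \ref{prelim} fixes notation and Section \ref{geo} contains the analytic estimates. In Section \ref{coding} we code the spectrum. Sections \ref{haus} and \ref{dossec} treat the two measures. Parts (i)--(iii) of Theorem \ref{main} are proved in Section \ref{global}, and parts (iv) and (v) in Section \ref{asym}.

\section{Preliminaries}\label{prelim}

Fix $V>8$, $\alpha\in\F_\kappa$ and $n_0\ge0$ such that $a_n=\kappa$ for $n>n_0$. We write $\Sigma=\Sigma_{\alpha,V}$ and $\NN=\NN_{\alpha,V}$. The notation $A\lesssim B$ means $A\le CB$, where $C$ may depend on fixed parameters such as $V$ and $\alpha$, and $A\sim B$ means $A\lesssim B\lesssim A$. For measures, $\nu\asymp\nu'$ means $C^{-1}\nu\le\nu'\le C\nu$.

\subsection{Traces}
Take $\phi=0$. Let $q_{-1}=0$, $q_0=1$ and $q_{n+1}=a_{n+1}q_n+q_{n-1}$. For an energy $E$ and $n\ge1$ put
$$
M_{-1}=\begin{pmatrix}1&-V\\0&1\end{pmatrix},\quad
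M_0=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\quad
M_n=\prod_{j=q_n}^{1}\begin{pmatrix}E-v_j&-1\\1&0\end{pmatrix}.
$$
Let $h_n=\tr M_n$ and $t_{n,j}=\tr(M_{n-1}M_n^j)$. For $n\ge0$, $h_n$ is a polynomial in $E$ of degree $q_n$.

\begin{thm}[\cite{BIST}]\label{bist}
We have $M_{n+1}=M_{n-1}M_n^{a_{n+1}}$ for $n\ge0$, and
$$
\Sigma=\{E\in\R:\ \min(|h_n(E)|,|h_{n+1}(E)|)\le2\ \text{ for all } n\ge0\}.
$$
\end{thm}

All the matrices have determinant $1$. Hence, with $a=a_{n+1}$,
\begin{gather}
t_{n,0}=h_{n-1},\qquad t_{n,j+1}=h_nt_{n,j}-t_{n,j-1},\label{rec}\\
(t_{n+1,-1},\,h_{n+1},\,t_{n+1,1})=(t_{n,a-1},\,t_{n,a},\,t_{n,a+1}).\label{next}
\end{gather}

\begin{lem}\label{convex}
If $E\in\Sigma$, $n\ge0$ and $|h_n(E)|>2$, then $|t_{n,j}(E)|\le2$ for $0\le j\le a_{n+1}$.
\end{lem}

\begin{proof}
By \eqref{rec}, the sequence $j\mapsto|t_{n,j}(E)|$ is convex. Its end values $|h_{n-1}(E)|$ and $|h_{n+1}(E)|$ are at most $2$, by Theorem \ref{bist} and $h_{-1}=2$.
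\end{proof}

We also recall the standard fact that
\begin{equation}\label{zeros}
\nu_n:=\frac1{q_n}\sum_{h_n(E)=0}\delta_E\ \longrightarrow\ \NN\quad\text{weakly}.
\end{equation}
Indeed, by Floquet theory the zeros of $h_n$ are the $q_n$ eigenvalues of the restriction $H_n$ of $H_{\alpha,V,0}$ to $[1,q_n]$ with boundary condition $\psi_{j+q_n}=i\psi_j$. For fixed $k$ and all but $O(k)$ indices $j$, the $j$-th diagonal entry of $H_n^k$ is the value of the step function $\phi\mapsto\langle\delta_0,H_{\alpha,V,\phi}^k\delta_0\rangle$ at $j\alpha \bmod 1$. So the moments converge by equidistribution.

\subsection{A subshift and its Parry measure}
For $a\in\N$, let $G_a$ be the directed multigraph with vertices $\I,\II,\III$ and adjacency matrix
$$
A_a=\begin{pmatrix}0&1&0\\a+1&0&a\\a&0&a-1\end{pmatrix}.
$$
Parallel edges are numbered $l=1,2,\dots$. Let $\Omega$ be the set of infinite edge paths $\omega=\omega_1\omega_2\cdots$ in $G_\kappa$, with the shift $\sigma$, and let $\Omega_T$ consist of the paths that start at the vertex $T$. We write $|u|$ for the number of edges of a finite path $u$, $[u]$ for its cylinder, $\omega|_n$ for $\omega_1\cdots\omega_n$, and $\omega\wedge\tilde\omega$ for the longest common prefix. The cycles
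\begin{equation}\label{cycles}
\I\to\II\to\I\qquad\text{and}\qquad \I\to\II\to\III\to\I
\end{equation}
show that $A_\kappa^5>0$. Thus $\Omega$ is a topologically mixing subshift of finite type, whose letters are the edges.

Let $\lambda>1$ solve $\lambda^2=\kappa\lambda+1$. Then $b=(1,\lambda,\lambda-1)$ and $b^*=(\lambda,1,\lambda-1)$ are positive right and left eigenvectors of $A_\kappa$ for $\lambda$, and $b^*\cdot b=\lambda^2+1$. The \emph{Parry measure} $\mu$ gives a path $u$ from $T$ to $T'$ the mass
\begin{equation}\label{parry}
\mu([u])=\frac{b^*_Tb_{T'}}{\lambda^2+1}\,\lambda^{-|u|}.
\end{equation}
It is the stationary ergodic Markov measure under which an edge $e:T\to T'$ is chosen at $T$ with probability $Q(e)=b_{T'}/(\lambda b_T)$.

\subsection{Gibbs type measures}
A sequence $\Psi=(\psi_n)_{n\ge0}$ of continuous functions on a topologically mixing subshift of finite type is an \emph{almost additive potential} if $\psi_{n+n'}-\psi_n-\psi_{n'}\circ\sigma^n$ is uniformly bounded. In all our examples $\psi_n(\omega)$ depends only on $\omega|_n$. An invariant probability measure $\nu$ is a \emph{Gibbs measure} for $\Psi$ if $\nu([\omega|_n])\sim\exp(\psi_n(\omega)-nP)$ for some constant $P$. For example, $\mu$ is a Gibbs measure for the zero potential. If $\psi_n\le-cn$ with $c>0$ and $\psi_n$ is nonincreasing in $n$, then $d_\Psi(\omega,\tilde\omega)=\exp\psi_{|\omega\wedge\tilde\omega|}(\omega)$ is an ultrametric, called a \emph{weak Gibbs metric}.

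\begin{defi}[\cite{Q}]\label{gibbs-type}
A measure $\nu$ on a compact metric space $X$ is of \emph{Gibbs type} if there are a topologically mixing subshift of finite type and a finite partition of $X$ into compact sets $X_{e,j}$, with $e$ running over the letters, such that the following holds. For each choice $e\mapsto j(e)$ there are a weak Gibbs metric, a Gibbs measure $\nu'$ and a bi-Lipschitz map $\Pi$ of the subshift onto $X'=\bigcup_eX_{e,j(e)}$, with $\Pi([e])=X_{e,j(e)}$ and $\Pi_*\nu'\asymp\nu|_{X'}$.
\end{defi}

\section{Geometric lemmas}\label{geo}

Define polynomials $C_p$ and $S_p$ by
$$
C_p(2\cos\theta)=\cos p\theta,\qquad S_p(2\cos\theta)=\frac{\sin p\theta}{\sin\theta}.
$$
For $x,y\in[-2,2]$ put
$$
W(x,y)=\sqrt{V^2+\tfrac14(4-x^2)(4-y^2)},\qquad f_p(x,y)=xC_p(y)+W(x,y)S_p(y).
$$
Note that $V\le W\le V+2$ and $|\partial_xW|,|\partial_yW|\le2/V<1/4$.

\begin{lem}\label{rect}
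For $p\ge2$, the set $J_p=\{y\in[-2,2]:|S_p(y)|\le4/V\}$ consists of $p-1$ disjoint compact intervals $J_{p,1}<\dots<J_{p,p-1}$, each mapped monotonically onto $[-4/V,4/V]$ by $S_p$. It is disjoint from $J_{p+1}$. On $[-2,2]\times J_p$ we have $f_{p\pm1}\ne0$ and
\begin{equation}\label{cone}
|\partial_xf_p|\le\frac98,\qquad|\partial_yf_p|\ge\frac V4+\frac98 .
\end{equation}
\end{lem}

\begin{proof}
Let $y=2\cos\theta\in J_p$. Then $|S_p|<1/2$, so $y\ne\pm2$ and $|C_p|\ge\sqrt3/2$. Hence
$$
|S_p'|=\frac{|pC_p-S_p\cos\theta|}{2\sin^2\theta}\ge\frac{\sqrt3\,p-1}{4}\ge\frac{3p}{10}.
$$
So $S_p$ maps each component of $J_p$ monotonically onto $[-4/V,4/V]$, and the components correspond to the $p-1$ zeros of $S_p$. The subtraction formula for the sine gives $|S_p|+|S_{p\pm1}|\ge1$. Thus $|S_{p\pm1}|>1/2$, which shows that $y\notin J_{p+1}$ and $|f_{p\pm1}|>V/2-2>0$. Finally, since $C_p'=pS_p/2$,
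\begin{align*}
|\partial_xf_p|&=|C_p+S_p\,\partial_xW|\le\tfrac98,\\
|\partial_yf_p|&=\big|WS_p'+\tfrac12pxS_p+S_p\,\partial_yW\big|
\ge p\big(\tfrac{3V}{10}-\tfrac12\big)-\tfrac18\ge\tfrac{3V}5-\tfrac98\ge\tfrac V4+\tfrac98.\qedhere
\end{align*}
\end{proof}

\begin{defi}
A \emph{chart} on a compact interval $B$ is a triple $(x,y,z)$ of real polynomials in $E$ such that
\begin{equation}\label{fricke}
x^2+y^2+z^2-xyz=V^2+4,
\end{equation}
$y(B)=[-2,2]$, and on $B$
$$
|x|\le2,\qquad |x'|\le y',\qquad y'>0,\qquad z>0.
$$
The triples $(\varepsilon x,\eta y,\varepsilon\eta z)$ with $\varepsilon,\eta=\pm1$ are called \emph{equivalent} to $(x,y,z)$.
\end{defi}

Solving \eqref{fricke} for $z$ shows that a chart satisfies
\begin{equation}\label{z}
z=\tfrac12xy+W(x,y)>2\quad\text{on }B.
\end{equation}
With any triple we associate the polynomials
$$
t_0=x,\qquad t_1=z,\qquad t_{j+1}=yt_j-t_{j-1}.
$$

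\begin{lem}\label{move}
Let $(x,y,z)$ be a chart on $B$ and $p\ge1$. The set $\{E\in B:|t_p(E)|\le2\}$ consists of $p-1$ compact intervals $B_1<\dots<B_{p-1}$, and $y(B_l)\subset J_{p,l}$. For either sign, $(y,t_p,t_{p\pm1})$ is equivalent to a chart $(\hat x,\hat y,\hat z)$ on $B_l$. On this interval
\begin{equation}\label{step}
\hat x=\varepsilon y,\qquad\hat y=\eta f_p(x,y),\qquad \frac V4\le\frac{\hat y'}{y'}\le K_pV,
\end{equation}
where the signs $\varepsilon,\eta$ do not depend on the given chart, and $K_p$ depends only on $p$.
\end{lem}

We call the passage from $(x,y,z)$ to $(\hat x,\hat y,\hat z)$ the \emph{move} $(p,l,\pm)$.

\begin{proof}
For $p=1$ the set is empty by \eqref{z}. Let $p\ge2$. On $B$ we have $t_j=f_j(x,y)$, because both sides obey the same recursion and, by \eqref{z}, agree for $j=0,1$. Since $|xC_p|\le2$ and $W\ge V$, it follows that $|t_p|>2$ where $y\notin J_p$. For the same reason $t_p\ge2$ at one end of the interval $B\cap y^{-1}(J_{p,l})$, and $t_p\le-2$ at the other.

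By Lemma \ref{rect}, $\partial_yf_p$ and $f_{p\pm1}$ have constant signs $\eta$ and $\zeta$ on the rectangle $[-2,2]\times J_{p,l}$. On the interval just mentioned, \eqref{cone} gives
$$
\eta\,\frac{t_p'}{y'}=|\partial_yf_p|+\eta\,\frac{x'}{y'}\,\partial_xf_p\ge\frac V4>2,
$$
and this quantity is at most $K_pV$ by the formula for $\partial_yf_p$. So $t_p$ is strictly monotone there and maps exactly one subinterval $B_l$ onto $[-2,2]$. As $t_j^2+t_{j+1}^2-yt_jt_{j+1}$ does not depend on $j$, the triple $(\eta\zeta y,\eta t_p,\zeta t_{p\pm1})$ satisfies \eqref{fricke}. It is the required chart.
\end{proof}

\begin{lem}\label{dist}
Apply the same $k$ moves, all with $p\le\kappa+2$, to two charts. Denote the successive charts by $(x_j,y_j,z_j)$ and $(\tilde x_j,\tilde y_j,\tilde z_j)$, $0\le j\le k$. If $E$ and $\tilde E$ lie in the respective final intervals, then
$$
\frac{y_k'(E)}{y_0'(E)}\sim\frac{\tilde y_k'(\tilde E)}{\tilde y_0'(\tilde E)},
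$$
with constants that depend only on $V$ and $\kappa$.
\end{lem}

\begin{proof}
For a quantity $F$ defined for both sequences, write $\Delta F=|F(E)-\tilde F(\tilde E)|$. All sums run over $0\le j<k$. By \eqref{step}, both sequences satisfy
$$
x_{j+1}=\varepsilon_jy_j,\qquad y_{j+1}=g_j(x_j,y_j),
$$
with the same sign $\varepsilon_j$, the same function $g_j=\pm f_p$, and with $(x_j,y_j)$ in the same rectangle $[-2,2]\times J_{p,l}$. So $\Delta x_{j+1}=\Delta y_j$, and the mean value theorem and \eqref{cone} give
$$
3\Delta y_j\le\Delta y_{j+1}+\tfrac98\Delta x_j .
$$
Since $\Delta x_0,\Delta y_k\le4$, summation yields $3\sum\Delta y_j\le\frac{17}8(\sum\Delta y_j+4)$. Hence $\sum\Delta y_j\le10$ and $\sum\Delta x_j\le14$.

Next put $\xi_j=x_j'/y_j'\in[-1,1]$ and $D_j=y_{j+1}'/y_j'\ge2$. Then
$$
D_j=\partial_yg_j(x_j,y_j)+\xi_j\,\partial_xg_j(x_j,y_j),\qquad\xi_{j+1}=\varepsilon_j/D_j .
$$
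The $g_j$ belong to a finite set of smooth functions on $[-2,2]^2$. So, for some $L=L(V,\kappa)$,
$$
\Delta D_j\le L(\Delta x_j+\Delta y_j)+\tfrac98\Delta\xi_j,\qquad\Delta\xi_{j+1}\le\tfrac14\Delta D_j .
$$
Summing again gives $\sum\Delta D_j\le24L+\frac98(2+\frac14\sum\Delta D_j)$, whence $\sum\Delta D_j\le34L+4$. Therefore
$$
\Delta\ln(y_k'/y_0')\le\sum\Delta\ln D_j\le\tfrac12\sum\Delta D_j\le17L+2 .
$$
\end{proof}

\section{The structure and coding of the spectrum}\label{coding}

\subsection{Bands}
We attach moves to the edges of $G_a$ as follows, $l$ being the number of the edge:
$$
\begin{array}{c|c|c|c|c}
\I\to\II&\II\to\I&\II\to\III&\III\to\I&\III\to\III\\ \hline
(2,1,-),\ a-1\text{ times}&(a+2,l,-)&(a+1,l,+)&(a+1,l,-)&(a,l,+)
\end{array}
$$
A \emph{word of order} $n$ is a path $w=e_1\cdots e_n$ that starts at $\I$ or $\III$, where $e_i$ is an edge of $G_{a_i}$. Its \emph{type} is its last vertex. The words of order $0$ are $\I$ and $\III$, and we give them the charts
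$$
(2,E-V,E)\ \text{ on }B_\I=[V-2,V+2],\qquad(-2,E,V-E)\ \text{ on }B_\III=[-2,2].
$$
Performing the moves of $e_1,\dots,e_n$ in turn, we get a chart $(x_w,y_w,z_w)$ on an interval $B_w$, the \emph{band} of $w$. Put
$$
\T_n^\I=(t_{n,0},t_{n,1},h_n),\quad\T_n^\II=(t_{n,-1},h_n,t_{n,0}),\quad\T_n^\III=(t_{n,0},h_n,t_{n,1}).
$$

\begin{prop}\label{cover}
The chart of a word of order $n$ and type $T$ is equivalent to $\T_n^T$. The bands of a given order are disjoint, and
$$
\Sigma=\bigcap_{n\ge0}\ \bigcup_{w\text{ of order }n}B_w .
$$
\end{prop}

\begin{proof}
Replacing $(x,y,z)$ by $(\varepsilon x,\eta y,\varepsilon\eta z)$ replaces $t_j$ by $\varepsilon\eta^jt_j$, and hence $(y,t_p,t_{p\pm1})$ by an equivalent triple. So we may compute with equivalent triples. We prove by induction on $n$ the first two claims, and that the bands of order $n$ cover $\Sigma$. For $n=0$, use $t_{0,0}=2$, $h_0=E$, $t_{0,1}=E-V$ and Lemma \ref{convex}. Now let $w$ have order $n$, and put $a=a_{n+1}$.

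Suppose that $w$ has type $\II$ or $\III$. Then $t_j=t_{n,j-1}$ or $t_j=t_{n,j}$, respectively. In both cases, by \eqref{rec}, \eqref{next} and Lemma \ref{move},
\begin{itemize}
\item the edges into $\I$ give the triple $(h_n,t_{n,a+1},t_{n,a})=\T_{n+1}^\I$, and their bands make up $B_w\cap\{|t_{n+1,1}|\le2\}$;
\item the edges into $\III$ give the triple $(h_n,t_{n,a},t_{n,a+1})=\T_{n+1}^\III$, and their bands make up $B_w\cap\{|h_{n+1}|\le2\}$.
\end{itemize}
These bands cover $\Sigma\cap B_w$ by Lemma \ref{convex}, applied at $n+1$. They are disjoint, because $y_w$ maps them into different intervals $J_{p,l}$ with equal or consecutive values of $p$.

Suppose that $w$ has type $\I$. Then $|h_n|>2$ on $B_w$ by \eqref{z}. The move $(2,1,-)$ takes $(t_{n,j-1},t_{n,j},h_n)$ to $(t_{n,j},t_{n,j+1},h_n)$ and discards only the energies with $|t_{n,j+1}|>2$. After $a-1$ moves we reach $\T_{n+1}^\II$, and by Lemma \ref{convex} no point of $\Sigma$ has been lost. This completes the induction.

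Conversely, $\min(|h_n|,|h_{n+1}|)\le2$ on every band of order $n+1$. So the intersection lies in $\Sigma$ by Theorem \ref{bist}.
\end{proof}

\subsection{A model independent of the frequency}
Moves can be applied to any chart. Given a path $u$ in $G_\kappa$, whatever its first vertex, apply its moves to the fixed chart $(-2,E,V-E)$ on $[-2,2]$. Let $\ell(u)$ be one eighth of the length of the resulting interval. Thus $\ell(\emptyset)=1/2$, and $\ell$ does not increase when a path is extended. The function $\ell$ depends on $V$ and $\kappa$, but not on $\alpha$.

Let $k(u)$ be the number of moves of $u$. The edge $\I\to\II$ contributes $\kappa-1$ and cannot occur twice in a row, while every other edge contributes $1$. So
\begin{equation}\label{k}
(|u|-1)/2\le k(u)\le\kappa|u| .
\end{equation}
By \eqref{step}, with $K=\max_{2\le p\le\kappa+2}K_p$,
\begin{equation}\label{length}
(KV)^{-k(u)}\le2\ell(u)\le(V/4)^{-k(u)} .
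\end{equation}
In particular $\ell(u)\le2^{-|u|/2}$. Put $\psi_n(\omega)=\ln\ell(\omega|_n)$ and $\Psi=(\psi_n)$. From now on $\Omega$ carries the metric
$$
d_\Psi(\omega,\tilde\omega)=\ell(\omega\wedge\tilde\omega).
$$

\begin{prop}\label{lip}
Whenever $uu'$ is a path in $G_\kappa$,
\begin{equation}\label{mult}
\ell(uu')\sim\ell(u)\ell(u').
\end{equation}
Hence $\Psi$ is almost additive and $d_\Psi$ is a weak Gibbs metric. If $w$ has type $T$ and order at least $n_0$, then $\{\pi_w(\omega)\}=\bigcap_nB_{w\,\omega|_n}$ defines a bi-Lipschitz map $\pi_w$ of $\Omega_T$ onto $\Sigma\cap B_w$.
\end{prop}

\begin{proof}
Suppose that the moves of $u$ take some chart $(x,y,z)$ to $(\hat x,\hat y,\hat z)$. Compare this with the fixed chart by Lemma \ref{dist}, choosing $\tilde E$ by the mean value theorem so that $\tilde y_k'(\tilde E)=1/(2\ell(u))$. We obtain
\begin{equation}\label{deriv}
\hat y'/y'\sim1/\ell(u)\quad\text{on the whole final interval.}
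\end{equation}
These ratios multiply when paths are concatenated, which proves \eqref{mult}.

Now fix $w$. By \eqref{deriv}, $y_{wu}'\sim1/\ell(u)$ on $B_{wu}$. So the bands shrink to points, and by Proposition \ref{cover}, $\pi_w$ is well defined and onto. Let $\omega\ne\tilde\omega$ in $\Omega_T$ have images $E,\tilde E$, and let $u=\omega\wedge\tilde\omega$. Then $E,\tilde E\in B_{wu}$. The two paths separate at $\II$ or $\III$, so $y_{wu}(E)$ and $y_{wu}(\tilde E)$ lie in two disjoint members of the finite family of compact intervals $J_{p,l}$, $p\le\kappa+2$. Therefore $|y_{wu}(E)-y_{wu}(\tilde E)|\sim1$, and $|E-\tilde E|\sim\ell(u)$.
\end{proof}

Closed balls in $\Omega$ are cylinders. More precisely, if $\ell(\omega|_n)\le r<\ell(\omega|_{n-1})$, then, using \eqref{mult},
\begin{equation}\label{ball}
B(\omega,r)=[\omega|_n]\qquad\text{and}\qquad r\sim\ell(\omega|_n).
\end{equation}

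\section{Hausdorff dimension of the model}\label{haus}

The exponent $s$ below will turn out to be the Hausdorff dimension of the spectrum.

\begin{prop}\label{gibbs}
There are $s>0$ and an invariant probability measure $m$ on $\Omega$ such that $m([u])\sim\ell(u)^s$. Thus $m$ is a Gibbs measure for $s\Psi$, and $m(B(\omega,r))\sim r^s$ for all $\omega\in\Omega$ and $0<r<1/2$.
\end{prop}

\begin{proof}
For $s\ge0$ let $Z_n=\sum_{|u|=n}\ell(u)^s$. Any two paths can be joined by five edges, so \eqref{mult} gives
$$
Z_{n+n'}\lesssim Z_nZ_{n'}\lesssim Z_{n+n'+5}\lesssim Z_{n+n'} .
$$
By Fekete's lemma, applied to $C\pm\ln Z_n$, we get $Z_n\sim\exp(nP(s))$ for some number $P(s)$. By \eqref{k} and \eqref{length}, $P$ is continuous and tends to $-\infty$ as $s\to\infty$, while $P(0)=\ln\lambda>0$. Choose $s>0$ with $P(s)=0$. Then $Z_n\sim1$.

Let $m_n$ be a probability measure that gives mass $\ell(u)^s/Z_n$ to each cylinder $[u]$ with $|u|=n$. For any path $u$ and $5<j<n-|u|-5$, the same joining argument gives
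$$
Z_{j-5}\,\ell(u)^s\,Z_{n-j-|u|-5}\lesssim m_n(\sigma^{-j}[u])\lesssim Z_j\,\ell(u)^s\,Z_{n-j-|u|}.
$$
Both bounds are comparable to $\ell(u)^s$. So any weak limit point $m$ of $\frac1n\sum_{j<n}\sigma^j_*m_n$ is invariant and satisfies $m([u])\sim\ell(u)^s$. The statement on balls follows from \eqref{ball}.
\end{proof}

\section{The density of states measure}\label{dossec}

\begin{prop}\label{dos}
There is $c_\alpha>0$ such that $\NN(B_w)=c_\alpha b_T\lambda^{-n}$ for every word $w$ of type $T$ and order $n\ge n_0$. Consequently $\NN$ is \emph{Markov}, that is, for such $w$,
$$
\NN(B_{we_1\cdots e_j})=\NN(B_w)\,Q(e_1)\cdots Q(e_j).
$$
In particular $\NN|_{B_w}$ is a positive multiple of $(\pi_w)_*(\mu|_{\Omega_T})$.
\end{prop}

\begin{proof}
The column vectors $\mathbf v=(0,1,1)^{\top}$ and $\mathbf v'=(1,0,-1)^{\top}$ satisfy $A_a\mathbf v=a\mathbf v+\mathbf v'$ and $A_a\mathbf v'=\mathbf v$. By induction, the number of words of order $j$ and type $\II$ or $\III$ is therefore
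$$
(1,0,1)A_{a_1}\cdots A_{a_j}\mathbf v=q_j .
$$
On each of their bands the middle entry of the chart is $\pm h_j$, so each band contains one zero of $h_j$. Since $\deg h_j=q_j$, there are no other zeros. Hence, for $j\ge n$,
$$
\nu_j(B_w)=(A_\kappa^{j-n}\mathbf v)_T/q_j .
$$
By the Perron--Frobenius theorem, $\lambda^{-j}A_\kappa^j\mathbf v$ tends to a positive multiple of $b$, and so $\lambda^{-j}q_j$ has a positive limit. Thus $\nu_j(B_w)\to c_\alpha b_T\lambda^{-n}$. The measures $\nu_j$, $j\ge n$, and $\NN$ live on the union of the bands of order $n$, in which $B_w$ is open and closed. By \eqref{zeros} the limit is $\NN(B_w)$. The other claims follow from the definitions of $Q$ and $\mu$.
\end{proof}

\begin{rem}
The $B_w$ are Raymond's bands. A letter of the coding in \cite{Q} records the last vertex and the number of an edge, the first vertex being read from the preceding letter. So the two codings carry the same information, and $Q$ gives the transition probabilities found there.
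\end{rem}

\begin{lem}\label{local}
The lower and upper local dimensions of $\mu$ at any $\omega\in\Omega$ are the lower and upper limits of
\begin{equation}\label{ratio}
\frac{n\ln\lambda}{-\psi_n(\omega)} .
\end{equation}
The measure $\mu$ is exact dimensional. Its dimension $d$ and its optimal H\"older exponent $\gamma$ are positive.
\end{lem}

\begin{proof}
The first claim follows from \eqref{parry} and \eqref{ball}. By \eqref{k} and \eqref{length}, the ratio \eqref{ratio} stays between two positive constants. By \eqref{mult}, the sequence $\psi_n+C$ is subadditive for large $C$. As $\mu$ is ergodic, Kingman's theorem \cite[Theorem 10.1]{W} shows that $\psi_n/n$ converges $\mu$-almost everywhere to a constant.
\end{proof}

\section{Global picture}\label{global}

\begin{proof}[Proof of Theorem \ref{main} {\rm(i)}, {\rm(ii)} and {\rm(iii)}]
All three types occur among the words $w$ of order $n_0+5$. For each such $w$, and each edge $e$ of $G_\kappa$ that starts at the type of $w$, put $X_{e,w}=\Sigma\cap B_{we}$. These sets form a finite partition of $\Sigma$ into compact sets.

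Given a choice $e\mapsto w(e)$, let $X'=\bigcup_eX_{e,w(e)}$ and define $\Pi:\Omega\to X'$ by $\Pi=\pi_{w(e)}$ on $[e]$. Then $\Pi([e])=X_{e,w(e)}$. The map $\Pi$ is bi-Lipschitz by Proposition \ref{lip}, since on both sides there are finitely many disjoint compact pieces. By Proposition \ref{dos},
\begin{equation}\label{push1}
\Pi_*\mu\asymp\NN|_{X'} .
\end{equation}
By Proposition \ref{gibbs}, $\Pi_*m(B(E,r))\sim r^s$ for all $E\in X'$ and small $r$. A measure on $X'$ with this property is comparable to $\HH^s|_{X'}$, by the density theorem \cite[Theorem 6.9]{Ma}. So
\begin{equation}\label{push2}
\Pi_*m\asymp\HH^s|_{X'} .
\end{equation}
Since $\mu$ and $m$ are Gibbs measures, $\NN$ and $\HH^s|_\Sigma$ are of Gibbs type.

The finitely many sets $X'$ are relatively open in $\Sigma$ and cover it. By \eqref{push2}, $0<\HH^s(\Sigma)<\infty$, and $\HH^s|_\Sigma$ has local dimension $s$ at every point of $\Sigma$. By \eqref{push1}, the local dimensions of $\NN$ at $\Pi(\omega)$ equal those of $\mu$ at $\omega$, so $\NN$ is exact dimensional by Lemma \ref{local}. It is Markov by Proposition \ref{dos}. Altogether
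$$
\gamma_V(\alpha)=\gamma,\qquad d_V(\alpha)=d,\qquad s_V(\alpha)=s.
$$
These positive numbers were defined from $\Omega$, $\ell$ and $\mu$, which depend only on $V$ and $\kappa$.
\end{proof}

\section{Asymptotic properties and their consequences}\label{asym}

\subsection{The three constants}
Define the largest and the typical number of moves per edge by
$$
k_{\max}=\sup_{\omega\in\Omega}\limsup_{n\to\infty}\frac{k(\omega|_n)}n,\qquad\bar k=\sum_e\mu([e])\,k(e).
$$
Let $R(t)$ be the $3\times3$ matrix with entries $\sum_{e:T\to T'}\exp(-tk(e))$; this is the matrix of \cite{LPW}. The logarithm of its spectral radius is
$$
F(t)=\lim_{n\to\infty}\frac1n\ln\sum_{|u|=n}\exp(-tk(u)).
$$
By \eqref{k}, $F$ is continuous and decreases strictly from $F(0)=\ln\lambda$ to $-\infty$. Define positive constants, independent of $V$, by
$$
\hat\varrho_\kappa=\frac{\ln\lambda}{k_{\max}},\qquad\varrho_\kappa=\frac{\ln\lambda}{\bar k},\qquad F(\rho_\kappa)=0 .
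$$

\begin{prop}\label{bounds}
For $V>8$, each of the ratios
$$
\hat\varrho_\kappa/\gamma_V(\kappa),\qquad\varrho_\kappa/d_V(\kappa),\qquad\rho_\kappa/s_V(\kappa)
$$
lies between $\ln(V/4)$ and $\ln(KV)$, where $K$ depends only on $\kappa$.
\end{prop}

\begin{proof}
By \eqref{length},
$$
k(\omega|_n)\ln(V/4)\le-\psi_n(\omega)-\ln2\le k(\omega|_n)\ln(KV).
$$
Insert this in \eqref{ratio}. Taking the lower limit and then the infimum over $\omega$ gives the first claim. By Birkhoff's theorem $k(\omega|_n)/n\to\bar k$ for $\mu$-almost every $\omega$, which gives the second. Finally, $\sum_{|u|=n}\ell(u)^s\sim1$ and \eqref{length} imply $F(s\ln(KV))\le0\le F(s\ln(V/4))$, which is the third.
\end{proof}

\subsection{Proof of Theorem \ref{main} (iv) and (v)}
By Proposition \ref{bounds}, the three limits exist and equal the constants just defined. If $\kappa=2$, then $k(u)=|u|$, so all three constants equal $\ln\lambda=\ln(1+\sqrt2)$. From now on let $\kappa\ne2$.

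We first show that $\hat\varrho_\kappa<\varrho_\kappa$, that is, $\bar k<k_{\max}$. If the edge $\I\to\II$ makes up a proportion $\beta$ of the path $u$, then $k(u)/|u|=1+(\kappa-2)\beta$. By \eqref{parry} this edge has measure $\lambda/(\lambda^2+1)<1/2$, so
$$
\bar k=1+\frac{(\kappa-2)\lambda}{\lambda^2+1}.
$$
The largest asymptotic proportion is $1/2$, attained on the first cycle in \eqref{cycles}. So for $\kappa\ge3$ we have $k_{\max}=\kappa/2>\bar k$. For $\kappa=1$ there is no loop at $\III$, and any three consecutive edges include $\I\to\II$. The smallest asymptotic proportion is then $1/3$, attained on the second cycle, and $k_{\max}=2/3>1-1/\sqrt5=\bar k$.

Next we show that $\varrho_\kappa<\rho_\kappa$. By the Perron--Frobenius theorem there is a positive vector $\tilde b$ with $R(\rho_\kappa)\tilde b=\tilde b$. Hence
$$
\tilde Q(e)=\exp(-\rho_\kappa k(e))\,\tilde b_{T'}/\tilde b_T\qquad(e:T\to T')
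$$
is, like $Q$, a probability distribution on the edges leaving each vertex. Since $\mu$ is stationary, the terms containing $b$ and $\tilde b$ cancel in the following sum, and
$$
\sum_e\mu([e])\ln\frac{Q(e)}{\tilde Q(e)}=\rho_\kappa\bar k-\ln\lambda .
$$
By Jensen's inequality at each vertex, the left side is positive unless $Q=\tilde Q$. If $Q=\tilde Q$, then multiplying along the two cycles \eqref{cycles} gives
$$
\kappa\rho_\kappa=2\ln\lambda\qquad\text{and}\qquad(\kappa+1)\rho_\kappa=3\ln\lambda ,
$$
which forces $\kappa=2$. Thus $\rho_\kappa>(\ln\lambda)/\bar k=\varrho_\kappa$, and (iv) is proved.

The strict inequalities between the limits give $\gamma_V(\kappa)<d_V(\kappa)<s_V(\kappa)$ for all large $V$. This is (v). \qed

\end{document}
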